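\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\mathbb B_d}
\newcommand{\dB}{\partial\mathbb B_d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\omh}{\widehat{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Radial weights and complete Pick spaces]{A characterization of the radially weighted Besov spaces with the Pick property}
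\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a radial weight on the unit ball of $\C^d$, let $s\in\R$, and let $B^s_\om$ be the Hilbert space of holomorphic functions whose radial derivative of order $s$ is square integrable against $\om$. We show that $B^s_\om$ has an equivalent norm with a complete Pick kernel if and only if its reproducing kernel $k$ has the property that $(1-|z|^2)k_z(z)$ is almost decreasing in $|z|$. Equivalently, the Ces\`aro means of the sequence
$$ n^{d-1-2s}\Big(\int |z|^{2n}\om\,dV\Big)^{-1}$$
are almost decreasing. No regularity of $\om$ is assumed.

The same condition is necessary and sufficient for the scalar Pick theorem to hold in $B^s_\om$ up to a constant. This replaces the sufficient condition of Aleman, Hartz, M\textsuperscript{c}Carthy and Richter by an exact one.
\end{abstract}

\maketitle

\section{Introduction}

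Fix $d\in\N$ and let $\Bd$ be the open unit ball of $\C^d$. The purpose of this paper is to decide which radially weighted Besov spaces on $\Bd$ are complete Pick spaces. A sufficient condition was found by Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{AHMR}. We give a condition that is both necessary and sufficient, for every radial weight and every order of smoothness.

Let $V$ be normalized volume measure on $\Bd$. By a radial weight we mean an integrable function $\om\ge0$ that depends only on $|z|$ and satisfies
$$\omh(t):=\int_{|z|^2>t}\om\,dV>0\qquad(0\le t<1).$$
Its moments are
$$a_n=\int_{\Bd}|z|^{2n}\om\,dV\qquad(n\ge0).$$
If $f=\sum_{n\ge0}f_n$ is the homogeneous expansion of a holomorphic function on $\Bd$ and $s\in\R$, put $R^sf=\sum_{n\ge1}n^sf_n$. The weighted Besov space $B^s_\om$ consists of those $f$ for which
$$\|f\|^2_{B^s_\om}=a_0|f(0)|^2+\int_{\Bd}|R^sf|^2\om\,dV<\infty .$$
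For $\om=1$ this scale contains the Bergman space ($s=0$), the Hardy space ($s=1/2$) and the Drury--Arveson space $H^2_d$ ($s=d/2$). For $d=s=1$ one obtains all radially weighted Dirichlet spaces of the disc.

A reproducing kernel $k_w(z)$ is a normalized complete Pick kernel if $k_{z_0}=1$ for some point $z_0$ and $k_w(z)=(1-u_w(z))^{-1}$ with $u$ positive semi-definite. As in \cite{AHMR}, a Hilbert function space is called a \emph{complete Pick space} if it has such a kernel for some equivalent norm. The new norm is not required to have any symmetry. Complete Pick spaces share much of the function theory of $H^2$. Their elements are quotients of multipliers \cite{Smirnov}, their interpolating sequences are known \cite{Interp}, and they have the column-row property \cite{Hartz}. For results on cyclic vectors in $B^s_\om$ in which the Pick property is a hypothesis, see \cite{APRSS} and the discussion in \cite{DR}.

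The closest earlier result is the following. It uses the notion of a weakly normal weight of order $\alpha>-1$ \cite[Definition 4.6]{AHMR}. This class includes all weights for which $\om(z)/(1-|z|^2)^\alpha$ is nondecreasing near the boundary.

\begin{theorem}[{\cite[Theorems 1.4 and 5.2]{AHMR}}]\label{thm:AHMR}
If $\om$ is weakly normal of order $\alpha$ and $s\ge(\alpha+d)/2$, then $B^s_\om$ is a complete Pick space.
\end{theorem}

Call a positive function or sequence $g$ \emph{almost decreasing} if there is a constant $C$ with $g(y)\le Cg(x)$ whenever $x\le y$, and \emph{almost increasing} if $1/g$ is almost decreasing. Theorem \ref{thm:AHMR} is proved by comparing the Taylor coefficients of the kernel with the moments of a measure on $[0,1]$ and applying Kaluza's lemma \cite{Kaluza}. This is possible only if these coefficients are almost decreasing. In the disc there are also Shimorin's theorem on superharmonically weighted Dirichlet spaces \cite{Shimorin} and its recent extension by Luo and Rydhe \cite{LR} to spaces with a concave shift. Concave operators are expansive, so these theorems, too, can apply to a renorming of $B^s_\om$ only if the kernel coefficients are almost decreasing.

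We will see that the correct requirement is that the \emph{Ces\`aro means} of the coefficients be almost decreasing. It is already forced by a weak form of Pick's theorem. We say that a Hilbert function space with kernel $k$ has the \emph{Pick property up to a constant} if there is $C\ge1$ such that, whenever finitely many points $z_i$ and numbers $\lambda_i\in\C$ satisfy
\begin{equation}\label{eq:Pick}
\big[(1-\lambda_i\overline{\lambda_j})\,k_{z_j}(z_i)\big]_{i,j}\ge0,
\end{equation}
there is a multiplier $\varphi$ of norm at most $C$ with $\varphi(z_i)=\lambda_i$ for all $i$.

\begin{theorem}\label{thm:main}
Let $\om$ be a radial weight on $\Bd$, let $s\in\R$, and let $k$ be the reproducing kernel of $B^s_\om$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There are $p_n\ge0$ with $\sum_{n\ge1} p_n\le1$ such that $\big(1-\sum_{n\ge1}p_n\la z,w\ra^n\big)^{-1}$ is the reproducing kernel of $B^s_\om$ for an equivalent norm.
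\item[(b)] $B^s_\om$ is a complete Pick space.
\item[(c)] $B^s_\om$ has the Pick property up to a constant.
\item[(d)] $(1-|z|^2)\,k_z(z)$ is an almost decreasing function of $|z|$.
\item[(e)] The sequence $\displaystyle\frac1n\sum_{j=1}^n\frac{j^{\,d-1-2s}}{a_j}$, $n\ge1$, is almost decreasing.
\end{enumerate}
\end{theorem}

This will be proved in Section \ref{sec:main}. In particular, for these spaces the scalar and the complete Pick property agree up to renorming, and the new norm can always be taken to be unitarily invariant. For doubling weights, (e) becomes an integral condition on $\omh$, see Corollary \ref{cor:doubling}. For general weights we obtain the following description of the admissible indices.

\begin{corollary}\label{cor:range}
Let $\om$ be a radial weight on $\Bd$.
\begin{enumerate}
\item[(a)] If $B^s_\om$ is a complete Pick space, then so is $B^{s'}_\om$ for all $s'\ge s$.
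\item[(b)] If $\inf_{t}\,\omh(t)/(1-t)^\beta>0$, then $B^s_\om$ is a complete Pick space for all $s\ge(\beta+d)/2$.
\item[(c)] If $B^s_\om$ is a complete Pick space, then $\inf_{t}\,\omh(t)/(1-t)^\beta>0$ for all $\beta>2s-d+1$.
\end{enumerate}
Thus the scale $\{B^s_\om\}_{s\in\R}$ contains a complete Pick space if and only if $\omh$ is bounded below by a multiple of a power of $1-t$.
\end{corollary}

For instance, every weighted Dirichlet space on the disc whose radial weight is bounded below is a complete Pick space. The indices in (b) and (c) cannot be improved. Example \ref{ex} gives a weight that is not weakly normal and for which $B^s_\om$ is a complete Pick space exactly when $s\ge(d+1)/2$.

The main implication is (e)$\Rightarrow$(a). The Taylor coefficients of the kernels in (a) are the renewal sequences of probability theory, so the task is to construct a renewal sequence of prescribed size. Estimates for a renewal sequence in terms of a given, usually regularly varying, step distribution have been studied extensively, see \cite{AB,CD,CNW,Doney}. From this theory we borrow the principle of one large step, the local condition on the step distribution used by Doney \cite{Doney}, and an inequality of Erickson \cite{Erickson}. When the kernel is bounded, the implication could also be obtained from convolution estimates as in \cite{CNW}. In general, however, our sequences may oscillate between the behavior of a bounded kernel and that of the Szeg\H{o} kernel, and the step distribution has to be adapted to this. All the renewal estimates that we need are proved below.

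We write $x\lesssim y$ if $x\le Cy$, and $x\approx y$ if $x\lesssim y\lesssim x$. The constant $C$ may depend on the space or the sequence under discussion, but not on running indices or on an auxiliary parameter $K$ that has not yet been fixed. Equality of Hilbert function spaces is understood up to equivalence of norms.

Section \ref{sec:basics} collects the properties of the kernel coefficients of $B^s_\om$ that we use. Section \ref{sec:necessity} shows that (d) is necessary. Section \ref{sec:renewal} contains upper and lower bounds for renewal sequences. In Section \ref{sec:main} we construct the step distribution and prove Theorem \ref{thm:main}. Section \ref{sec:further} contains the proof of Corollary \ref{cor:range}, the case of doubling weights, and the example.

\section{Radially weighted Besov spaces and their kernel coefficients}\label{sec:basics}

\subsection{Basics about kernels and moments}

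Let $b=(b_n)_{n\ge0}$ be a positive sequence. We set
$$\kappa(r)=\sum_{n=0}^\infty b_nr^n,\qquad S_n=\sum_{j=0}^nb_j,$$
and we always assume that $\kappa(r)<\infty$ for $0\le r<1$. Let $\HH_b$ be the space on $\Bd$ with reproducing kernel $\sum_nb_n\la z,w\ra^n$. Its norm is given by $\|f\|^2=\sum_nb_n^{-1}\|f_n\|^2_{H^2_d}$. In particular $\|z_1^n\|^2=1/b_n$, and $\HH_b=\HH_{b'}$ whenever $b_n\approx b_n'$.

For a homogeneous polynomial $f_n$ of degree $n$ one has
$$\int_{\Bd}|f_n|^2\om\,dV=a_n\|f_n\|^2_{H^2(\dB)},\qquad \|f_n\|^2_{H^2_d}=\binom{n+d-1}{n}\|f_n\|^2_{H^2(\dB)},$$
compare \cite[Sections 2 and 5]{AHMR}. Hence
\begin{equation}\label{eq:b}
B^s_\om=\HH_b,\quad\text{where }\ b_n=\frac{(n+1)^{-\gamma}}{a_n}\ \text{ and }\ \gamma=2s-d+1 .
\end{equation}
The series $\kappa$ converges on $[0,1)$ because $a_n\ge t^n\omh(t)$ for every $t<1$. The kernel of $B^s_\om$ satisfies $k_z(z)\approx\kappa(|z|^2)$. Thus condition (d) of Theorem \ref{thm:main} says that $(1-r)\kappa(r)$ is almost decreasing, and condition (e) says that $S_n/n$ is almost decreasing.

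The moments $a_n$ are nonincreasing. By the Cauchy--Schwarz inequality they are log-convex, that is, $a_n/a_{n+1}$ is nonincreasing. We need no other information about them.

\subsection{Tempered sequences}

\begin{definition}
A positive sequence $(x_n)$ is \emph{tempered}, with exponent $\tau\ge0$, if $(n+1)^\tau x_n$ is almost increasing.
\end{definition}

For such a sequence, and for $K\ge1$ and $n\ge1$,
\begin{equation}\label{eq:temp}
x_j\lesssim K^\tau x_n\quad(n/K\le j\le n),\qquad\qquad nx_n\lesssim\sum_{j=n+1}^{2n}x_j .
\end{equation}
The sequence in \eqref{eq:b} is tempered with exponent $|\gamma|$.

\begin{lemma}\label{lem:cesaro}
Let $b$ be tempered, and consider the following conditions.
\begin{enumerate}
\item[(i)] $(1-r)\kappa(r)$ is almost decreasing on $[0,1)$.
\item[(ii)] $S_n/n$, $n\ge1$, is almost decreasing.
\item[(iii)] $b_m\lesssim S_n/n$ for $m\ge n\ge1$.
\end{enumerate}
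Then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} is equivalent to \textup{(iii)}.
\end{lemma}

\begin{proof}
Assume (i) and put $h(x)=\kappa(e^{-1/x})$ for $x>0$. Since $1-e^{-1/x}\approx(1+x)^{-1}$, the function $h(x)/(1+x)$ is almost decreasing. In particular $h(2x)\le C_0h(x)$ for some $C_0$. For $n\ge1$ and $x=n/K$ we get
$$h(x)\le S_n+e^{-n/(2x)}h(2x)\le S_n+C_0e^{-K/2}h(x).$$
Fix $K\ge1$ with $C_0e^{-K/2}\le1/2$. Then $h(n)\lesssim h(n/K)\le2S_n\le2e\,h(n)$, and (ii) follows.

If (ii) holds, then \eqref{eq:temp} gives $b_m\lesssim S_{2m}/m\lesssim S_n/n$ for $m\ge n$. If (iii) holds, then $S_m\lesssim S_n+(m-n)S_n/n=mS_n/n$ for $m\ge n$.
\end{proof}

Note that (ii) implies
\begin{equation}\label{eq:Sdoubling}
S_{2n+1}\lesssim S_n\quad(n\ge0),\qquad\qquad nb_n\lesssim S_n .
\end{equation}

A tempered sequence cannot fall quickly, but it may rise quickly, and for non-doubling weights the sequence \eqref{eq:b} can do so. The next condition is our substitute for the missing regularity.

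\begin{definition}
The sequence $b$ is \emph{left stable} if there is $c>0$ such that for each $n\ge1$ there is an integer $0\le L\le n/2$ with
$$S_L\ge cS_n\qquad\text{and}\qquad b_{n-j}\ge cb_n\quad(0\le j\le L).$$
\end{definition}

\begin{lemma}\label{lem:stable}
Let $b$ be given by \eqref{eq:b}. If $S_n/n$ is almost decreasing, then $b$ is left stable.
\end{lemma}

\begin{proof}
Let $\tau=|\gamma|$. Given $n\ge1$, put $q=\lceil n/2\rceil$ and $\sigma=\log(a_q/a_{q+1})\ge0$. By log-convexity, $a_{n-j}\le e^{\sigma j}a_n$ for $0\le j\le n/2$, and $a_j\ge e^{\sigma(q-j)}a_q$ for $j\le q$. Hence
\begin{align}
b_{n-j}&\ge2^{-\tau}e^{-\sigma j}\,b_n&&(0\le j\le n/2),\label{eq:st1}\\
b_j&\le(q/j)^\tau e^{-\sigma(q-j)}\,b_q&&(1\le j\le q).\label{eq:st2}
\end{align}
Let $K\ge1$ be a large constant, to be chosen independently of $n$. For the finitely many $n$ with $q\le K$ we take $L=0$. If $\sigma q\le K$, then $L=\fl{n/2}$ works, by \eqref{eq:st1} and \eqref{eq:Sdoubling}.

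There remains the case where $q>K$ and $x:=\sigma q>K$. Take $L=\fl{K/\sigma}$. Then $L\le q-1\le n/2$, and \eqref{eq:st1} gives $b_{n-j}\ge2^{-\tau}e^{-K}b_n$ for $j\le L$. If $j>L$, then $q/j\le x$. We sum \eqref{eq:st2} separately over $L<j<q/2$ and over $q/2\le j\le q$, and obtain
\begin{align*}
S_q-S_L&\le b_q\Big(qx^\tau e^{-x/2}+2^\tau\big(1+\tfrac1\sigma\big)\Big)\\
&=qb_q\Big(x^\tau e^{-x/2}+\frac{2^\tau}q+\frac{2^\tau}x\Big).
\end{align*}
Since $qb_q\lesssim S_q$ and $q,x>K$, we can choose $K$ so that the last expression is at most $S_q/2$. Then $S_L\ge S_q/2\gtrsim S_n$.
\end{proof}

\section{Pick interpolation up to a constant}\label{sec:necessity}

The results of this section need no regularity of the sequence $b$.

\begin{lemma}\label{lem:invariance}
The Pick property up to a constant is preserved under passage to an equivalent Hilbert space norm. Every complete Pick space has this property.
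\end{lemma}

\begin{proof}
Condition \eqref{eq:Pick} holds if and only if, for all scalars $x_i$, the norm of the functional $f\mapsto\sum_ix_i\lambda_if(z_i)$ is at most that of $f\mapsto\sum_ix_if(z_i)$. So if it holds for one norm, then it holds for an equivalent norm with $\lambda_i/C'$ in place of $\lambda_i$, where $C'$ depends only on the two norms. The two multiplier norms are equivalent as well. This proves the first assertion. The second follows, since a normalized complete Pick kernel has the Pick property with $C=1$, see \cite{AM}.
\end{proof}

\begin{theorem}\label{thm:necessity}
Suppose that $\HH_b$ has the Pick property up to the constant $C\ge1$. Then
\begin{equation}\label{eq:shift}
\sum_{j=0}^\infty b_{m+j}r^j\le C^2\kappa(r)\qquad(m\ge1,\ 0\le r<1),
\end{equation}
and $(1-t)\kappa(t)\le C^2(1-r)\kappa(r)$ for $0\le r\le t<1$.
\end{theorem}

\begin{proof}
We identify $\zeta\in\C$ with $(\zeta,0,\dots,0)$. Let $0<\eps<x<1$, let $g\ne0$ be a polynomial in one variable, and set $h(z)=(z_1^m-\eps^m)g(z_1)$. As interpolation nodes we take $x$ and the $m$ solutions of $\zeta^m=\eps^m$. We prescribe the value
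$$\lambda=\frac{h(x)}{\|h\|\,\kappa(x^2)^{1/2}}$$
at $x$, and the value $0$ at the other nodes. The matrix in \eqref{eq:Pick} is then the restriction to the nodes of the positive semi-definite function $k_w(z)-h(z)\overline{h(w)}/\|h\|^2$, where $k$ is the kernel of $\HH_b$. Hence there is an interpolating multiplier $\varphi$ of norm at most $C$. It is holomorphic and bounded by $C$. Dividing its restriction to the disc by the Blaschke product $(\zeta^m-\eps^m)/(1-\eps^m\zeta^m)$, we find that
$$|\lambda|\le C\,\frac{x^m-\eps^m}{1-\eps^mx^m}.$$
We cancel the factor $x^m-\eps^m$ and let $\eps\to0$ to obtain
$$|g(x)|^2\le C^2\kappa(x^2)\,\|z_1^mg(z_1)\|^2 .$$
For $g(\zeta)=\sum_{j=0}^Nb_{m+j}x^j\zeta^j$, both $g(x)$ and $\|z_1^mg(z_1)\|^2$ equal $\sum_{j=0}^Nb_{m+j}x^{2j}$. Letting $N\to\infty$ gives \eqref{eq:shift} for $r=x^2>0$, and the case $r=0$ follows by continuity.

If $r\le t<1$, then by \eqref{eq:shift}
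$$\kappa(t)-\kappa(r)=(t-r)\sum_{i=0}^\infty t^i\sum_{j=0}^\infty b_{i+1+j}r^j\le C^2\,\frac{t-r}{1-t}\,\kappa(r).$$
This implies the second assertion.
\end{proof}

Observe that only the supremum norm of the interpolating function was used.

\section{Renewal sequences}\label{sec:renewal}

\subsection{Basic estimates}

Let $(p_n)_{n\ge1}$ be a positive sequence with $\sum_np_n\le1$, and let $P(z)=\sum_np_nz^n$. The associated \emph{renewal sequence} $(u_n)_{n\ge0}$ is defined by
$$u(z)=\sum_{n=0}^\infty u_nz^n=\frac1{1-P(z)} .$$
For $n\ge0$ we put
$$U_n=\sum_{j=0}^nu_j,\qquad T_n=1-\sum_{j=1}^np_j,\qquad M_n=\sum_{j=1}^njp_j ,$$
and for $n\ge1$
$$A_n=\frac1n\sum_{j=0}^{n-1}T_j=T_n+\frac{M_n}n,\qquad \ell_n=\sum_{j=1}^njp_ju_{n-j}.$$
The sequences $T_n$ and $A_n$ are nonincreasing, and $nA_n$ is nondecreasing. Comparing coefficients in the identities $\sum_nT_nz^n=(1-P(z))/(1-z)$ and $u'=P'u^2$ gives
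\begin{gather}
\sum_{j=0}^nT_ju_{n-j}=1,\label{eq:one}\\
nu_n=\sum_{j=1}^n\ell_ju_{n-j}=\sum_{i+j+l=n}ip_i\,u_ju_l .\label{eq:deriv}
\end{gather}

The first lemma is Erickson's inequality \cite{Erickson}. We include the short proof.

\begin{lemma}\label{lem:Erickson}
For $n\ge1$ we have $1\le U_nA_n\le2$. Consequently $M_nU_n\le2n$ and $U_{3n}\le6U_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:one}, $\sum_{i+j\le N}T_ju_i=N+1$. The choice $N=n-1$ gives $n\le nA_nU_n$, and the choice $N=2n-1$ gives $nA_nU_n\le2n$. The consequences follow from $M_n\le nA_n$ and $A_{3n}\ge A_n/3$.
\end{proof}

\begin{lemma}\label{lem:renewal}
Suppose that $(p_n)$ is tempered. Then there is a constant $C$ such that for all $n\ge1$
\begin{enumerate}
\item[(a)] $u_n\le CU_n/n$,
\item[(b)] $\displaystyle u_n\le Cp_nU_n^2+\frac{2M_nU_n}{n}\max_{n/3\le j<n}u_j$, where an empty maximum is $0$,
\item[(c)] $\displaystyle u_n\ge\tfrac12\,U_{\fl{L/2}}^2\min_{0\le j\le L}p_{n-j}$ for each integer $0\le L\le n/2$.
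\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:temp} we have $jp_j\lesssim T_j$. Hence $\ell_n\lesssim1$ by \eqref{eq:one}, and (a) follows from \eqref{eq:deriv}.

In each term of the last sum in \eqref{eq:deriv}, one of the indices $i,j,l$ is at least $n/3$. If $i\ge n/3$, then $ip_i\lesssim np_n$, so these terms contribute $\lesssim np_nU_n^2$. Since $i\ge1$, the terms with $j\ge n/3$ contribute at most $M_nU_n\max_{n/3\le j<n}u_j$, and so do those with $l\ge n/3$. This proves (b). For (c), keep only the terms with $j,l\le L/2$. In these terms $i\ge n-L\ge n/2$.
\end{proof}

\subsection{A lower bound when large steps are rare}

Part (c) of Lemma \ref{lem:renewal} measures the contribution of one large step. It is too weak if, for example, $\sum_np_n=1$ and $\sum_nnp_n<\infty$. The next lemma covers such situations, uniformly in the scale.

\begin{lemma}\label{lem:lower}
Suppose that $(p_n)$ is tempered. Then $u_n\gtrsim U_n/n$ for all $n\ge1$ that satisfy $T_{\fl{n/8}}U_n\le1/2$.
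\end{lemma}

\begin{proof}
We first show that for integers $1\le t\le n/4$
\begin{equation}\label{eq:window}
\sum_{j=0}^{t-1}u_{n-j}\lesssim\sum_{j=t}^{3t}u_{n-j}+tU_t\sum_{j=3t+1}^np_ju_{n-j}.
\end{equation}
Let $q=n-3t\ge1$, and for $i\ge q$ put $e_i=\sum_{l=0}^{q-1}u_lp_{i-l}$. Since $(1-P)u=1$, we have $(1-P(z))\sum_{m\ge q}u_mz^m=\sum_{i\ge q}e_iz^i$. Thus $u_m=\sum_{i=q}^me_iu_{m-i}$ for $m\ge q$, and therefore
\begin{equation}\label{eq:entrance}
\sum_{m=q}^Nu_m=\sum_{i=q}^Ne_iU_{N-i}\qquad(N\ge q).
\end{equation}
With $N=n$ this yields
$$\sum_{j=0}^{t-1}u_{n-j}\le U_{3t}\sum_{i=q}^ne_i\le6U_t\sum_{i=q}^ne_i .$$
With $N=n-t$ it yields
$$U_t\sum_{i=q}^{n-2t}e_i\le\sum_{m=q}^{n-t}u_m=\sum_{j=t}^{3t}u_{n-j}.$$
Now let $i$ be one of the $2t$ remaining indices, $n-2t<i\le n$. If $0\le l<q$ and $j=n-l$, then $j>3t$ and $j/3<j-2t<i-l\le j$. Hence $p_{i-l}\lesssim p_j$, so that $e_i\lesssim\sum_{j=3t+1}^np_ju_{n-j}$. This proves \eqref{eq:window}.

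Next we multiply \eqref{eq:window} by $p_t$ and sum over $1\le t\le N$, where now $N=\fl{n/4}$. On the right, the coefficient of $u_{n-j}$ is at most
$$\sum_{j/3\le t\le j}p_t+p_jM_jU_j\lesssim jp_j,$$
by \eqref{eq:temp} and Lemma \ref{lem:Erickson}. On the left, \eqref{eq:one} shows that we get
$$\sum_{j=0}^{N-1}(T_j-T_N)u_{n-j}\ge\sum_{j=0}^{n}(T_j-T_N)u_{n-j}=1-T_NU_n .$$
Thus there is a constant $C$ such that
\begin{equation}\label{eq:ell}
1-T_{\fl{n/4}}U_n\le C\ell_n\qquad(n\ge1).
\end{equation}

Finally, suppose that $T_{\fl{n/8}}U_n\le1/2$. Then $n\ge8$, since $T_0=1$. For $n/2\le j\le n$ we have $T_{\fl{j/4}}U_j\le1/2$, and so $\ell_j\gtrsim1$ by \eqref{eq:ell}. Now \eqref{eq:deriv} and Lemma \ref{lem:Erickson} give $nu_n\gtrsim U_{\fl{n/2}}\gtrsim U_n$.
\end{proof}

\section{Renewal sequences of prescribed size and complete Pick spaces}\label{sec:main}

Suppose that we want to achieve $u_n\approx b_n$. Lemma \ref{lem:renewal} suggests the choice $p_n\approx b_n/S_n^2$. This is too large on long ranges where $S_n$ grows linearly: for $b_n=1$ it leads to $M_n\approx\log n$, whereas $M_n$ has to be bounded. We will therefore multiply $b_n/S_n^2$ by a factor that measures how much $n/S_n$ increases near the scale $n$.

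\begin{theorem}\label{thm:construction}
Let $b$ be tempered and left stable, and suppose that $S_n/n$ is almost decreasing. Then there are $p_n>0$ with $\sum_np_n\le1$ whose renewal sequence satisfies $u_n\approx b_n$.
\end{theorem}

\begin{proof}
Let $b$ be tempered with exponent $\tau$. We use \eqref{eq:Sdoubling} without further comment. In particular,
$$\rho_n:=\frac{nb_n}{S_n}\lesssim1 .$$

\emph{Step 1: Two auxiliary sequences.}
Put $W_0=0$, and for $n\ge1$
$$W_n=\max_{1\le j\le n}\frac j{S_j},\qquad\Delta_n=W_n-W_{n-1}.$$
By hypothesis $W_n\approx n/S_n$. The sequence $W_n$ is nondecreasing. Since $S_n$ increases, $W_n/n$ is nonincreasing. Hence $0\le\Delta_n\le W_n/n$. Define
$$D_n=\sum_{j=1}^\infty\Delta_j\min\Big(\frac jn,\frac{n^2}{j^2}\Big)\qquad(n\ge1).$$
Then $D_1\ge W_1>0$, the sequence $nD_n$ is nondecreasing, and $D_n/n^2$ is nonincreasing. We claim that for integers $K\ge1$ and $1\le q\le n$
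\begin{gather}
D_n\le2W_n,\qquad\sum_{i=1}^n\frac{D_i}i\le3W_n,\label{eq:D1}\\
W_{Kn}-W_{\fl{n/K}}\le K^2D_n,\label{eq:D2}\\
W_n-W_{2q}\le4\sum_{i=q}^n\frac{D_i}i.\label{eq:D3}
\end{gather}
Indeed, $\Delta_j\le W_n/n$ for $j>n$, so $\sum_{j>n}\Delta_jn^2/j^2\le W_n$. This gives the first inequality in \eqref{eq:D1}. It also gives the second, because the coefficient of $\Delta_j$ in $\sum_{i\le n}D_i/i$ is at most $\sum_{i\le j}i/j^2+\sum_{i>j}j/i^2\le2$ for every $j$, and at most $n^2/j^2$ for $j>n$. Inequality \eqref{eq:D2} holds because the coefficient of $\Delta_j$ in $D_n$ is at least $K^{-2}$ for $n/K\le j\le Kn$. Finally, if $2q<j\le n$, then the coefficient of $\Delta_j$ in $\sum_{i=q}^nD_i/i$ is at least $\sum_{j/2\le i\le j}i/j^2\ge1/4$. This proves \eqref{eq:D3}.

Next we show that $W$ grows near $n$ whenever $\rho_n$ is small. More precisely, there is a constant $C_0$ such that for each integer $K\ge1$ there is $\eta_K>0$ with
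\begin{equation}\label{eq:small}
\rho_n\le\eta_K\quad\Longrightarrow\quad W_{\fl{n/K}}\le\frac{C_0}K\,W_n .
\end{equation}
To see this, let $l=\fl{n/K}$. We may assume that $l\ge1$. By \eqref{eq:temp}, $S_n-S_l\lesssim K^\tau nb_n=K^\tau\rho_nS_n$. So if $\rho_n$ is small enough in terms of $K$, then $S_l\ge S_n/2$, and $W_l\lesssim l/S_l\le2W_n/K$.

Combining \eqref{eq:D2} and \eqref{eq:small} for one integer $K\ge2C_0$, we obtain constants $\eta,\theta\in(0,1)$ such that
\begin{equation}\label{eq:dichotomy}
\rho_n\le\eta\quad\Longrightarrow\quad D_n\ge\theta W_n .
\end{equation}

\emph{Step 2: The step distribution.}
Let $S_\infty=\lim_nS_n\in(0,\infty]$, and define
$$p_n=c\,\frac{\rho_nD_n}{n^2}=c\,\frac{b_nD_n}{nS_n},$$
with a constant $c>0$ to be chosen. Then
\begin{equation}\label{eq:p}
p_n\approx\frac{D_n}{W_n}\,\frac{b_n}{S_n^2}\approx\frac{D_n}{W_n}\Big(\frac1{S_{n-1}}-\frac1{S_n}\Big).
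\end{equation}
By \eqref{eq:D1} the sequence $(p_n)$ is summable. We choose $c$ so that $\sum_np_n+c/S_\infty=1$. Thus
$$T_n=\frac c{S_\infty}+\sum_{j>n}p_j .$$
The sequence $(p_n)$ is tempered with exponent $\tau+3$, because each factor in
$$n^{\tau+3}p_n=c\,(n^\tau b_n)(nD_n)(n/S_n)$$
is almost increasing. So all results of Section \ref{sec:renewal} apply. From \eqref{eq:p}, \eqref{eq:D1} and $\rho_n\lesssim1$ we get
\begin{equation}\label{eq:TM}
T_n\lesssim\frac1{S_n},\qquad M_n\lesssim\sum_{i=1}^n\frac{D_i}i\lesssim W_n .
\end{equation}

\emph{Step 3: $U_n\approx S_n$.}
By Lemma \ref{lem:Erickson} we have to show that $A_n\approx1/S_n$. The upper bound follows from \eqref{eq:TM}. For the lower bound, let $E=\{n\ge1:D_n\ge\theta W_n\}$, and note that $1\in E$. By \eqref{eq:p} and \eqref{eq:dichotomy},
\begin{equation}\label{eq:E}
p_n\approx\frac1{S_{n-1}}-\frac1{S_n}\quad(n\in E),\qquad\qquad p_n\approx\frac{D_n}{n^2}\quad(n\notin E).
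\end{equation}
If $q-1\in E$ and $q\notin E$, then $D_q\ge D_{q-1}/2\ge\theta W_q/4$. Hence \eqref{eq:temp} and \eqref{eq:E} show that for such $q$
\begin{equation}\label{eq:boundary}
A_q\ge T_q\gtrsim qp_q\gtrsim\frac{W_q}q\approx\frac1{S_q}.
\end{equation}

Let $n\in E$. If all larger integers belong to $E$, then \eqref{eq:E} telescopes and gives $A_n\ge T_n\gtrsim1/S_n$. Otherwise, let $q$ be the first integer after $n$ that is not in $E$. Then
$$2A_n\ge T_n+A_q\gtrsim\Big(\frac1{S_n}-\frac1{S_{q-1}}\Big)+\frac1{S_q}\gtrsim\frac1{S_n},$$
by \eqref{eq:E}, \eqref{eq:boundary} and $S_q\approx S_{q-1}$.

Now let $n\notin E$. Choose $q\le n$ such that $q-1\in E$ and $q,q+1,\dots,n\notin E$. By \eqref{eq:E} and \eqref{eq:boundary},
$$nA_n\ge M_n\gtrsim\sum_{i=q}^n\frac{D_i}i\qquad\text{and}\qquad nA_n\ge qA_q\gtrsim W_q\ge\frac{W_{2q}}2 .$$
Together with \eqref{eq:D3} this gives $nA_n\gtrsim W_n$, that is, $A_n\gtrsim1/S_n$.

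\emph{Step 4: $u_n\lesssim b_n$.}
Let $K\ge1$ be an integer and $l=\fl{n/K}$. By \eqref{eq:TM}, \eqref{eq:temp} and \eqref{eq:D1},
$$M_n=M_l+\sum_{l<j\le n}jp_j\lesssim W_l+K^{\tau+3}n^2p_n\lesssim W_l+K^{\tau+3}\rho_nW_n .$$
Since $U_n/n\approx1/W_n$, it follows from \eqref{eq:small} that
$$\frac{M_nU_n}n\lesssim\frac1K+K^{\tau+3}\rho_n\qquad\text{whenever }\rho_n\le\eta_K .$$
Let $C_1$ be such that $b_j\le C_1b_n$ for $n/3\le j\le n$. Choosing first $K$ large and then $\eta'>0$ small, we can arrange that $M_nU_n/n\le1/(4C_1)$ whenever $\rho_n\le\eta'$. Moreover, $p_nU_n^2\lesssim b_n$ by \eqref{eq:p} and Step 3. Thus parts (b) and (a) of Lemma \ref{lem:renewal} yield a constant $C_2$ such that
\begin{align*}
\frac{u_n}{b_n}&\le C_2+\frac12\max_{0\le j<n}\frac{u_j}{b_j}&&\text{if }\rho_n\le\eta',\\
\frac{u_n}{b_n}&\le C_2&&\text{if }\rho_n>\eta' .
\end{align*}
By induction, $u_n/b_n\le\max(2C_2,1/b_0)$ for all $n$.

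\emph{Step 5: $u_n\gtrsim b_n$.}
Let $n\ge1$. For $j>n/8$ we have $p_j\lesssim D_j/j^2\lesssim D_n/n^2$, by the monotonicity properties of $D$. Let $K\ge1$ be an integer. By \eqref{eq:TM} and \eqref{eq:D2},
$$T_{\fl{n/8}}=\sum_{n/8<j\le Kn}p_j+T_{Kn}\lesssim\frac{KD_n}n+\frac{W_{Kn}}{Kn}\le\frac{2KD_n}n+\frac{W_n}{Kn}.$$
Since $U_n\approx n/W_n$, we conclude that
$$T_{\fl{n/8}}U_n\lesssim K\frac{D_n}{W_n}+\frac1K .$$
Hence there is $\delta>0$ such that $T_{\fl{n/8}}U_n\le1/2$ whenever $D_n\le\delta W_n$. For these $n$, Lemma \ref{lem:lower} gives $u_n\gtrsim U_n/n\approx S_n/n\gtrsim b_n$.

If $D_n>\delta W_n$, let $L\le n/2$ be the integer provided by left stability. For $0\le j\le L$ we have $D_{n-j}\ge D_n/4$ and $b_{n-j}\gtrsim b_n$, and so
$$p_{n-j}\gtrsim\frac{b_nD_n}{nS_n}\gtrsim\frac{b_n}{S_n^2}.$$
Also $U_{\fl{L/2}}\approx S_{\fl{L/2}}\gtrsim S_L\gtrsim S_n$. Therefore Lemma \ref{lem:renewal}(c) gives $u_n\gtrsim b_n$.
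\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be as in \eqref{eq:b}. The implication (a)$\Rightarrow$(b) holds because $\sum_np_n\la z,w\ra^n$ is positive semi-definite and vanishes for $w=0$. Lemma \ref{lem:invariance} gives (b)$\Rightarrow$(c). If (c) holds, then the same lemma shows that Theorem \ref{thm:necessity} applies to $\HH_b$, and (d) follows. Lemma \ref{lem:cesaro} gives (d)$\Rightarrow$(e).

Finally, assume (e). The sequence $b$ is tempered, and it is left stable by Lemma \ref{lem:stable}. Theorem \ref{thm:construction} provides $(p_n)$ with $u_n\approx b_n$. Thus $B^s_\om=\HH_u$, and the kernel of $\HH_u$ is $(1-P(\la z,w\ra))^{-1}$.
\end{proof}

Theorem \ref{thm:AHMR} corresponds to the special case in which $b_n$ itself is almost decreasing. Indeed, by \cite[Theorem 4.8]{AHMR}, if $\om$ is weakly normal of order $\alpha$, then $n^{-\alpha-1}/a_n$ is comparable to the sequence of moments of a positive measure on $[0,1]$, and hence is almost decreasing.

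The proof applies without change to the radial measures on the closed ball that are used in \cite{DR}, since their moments are also nonincreasing and log-convex. It also shows that conditions (a)--(d) are equivalent for every space $\HH_b$ with $b_m\approx b_n$ for $n\le m\le2n$. Such a sequence is tempered, and under \eqref{eq:Sdoubling} it is left stable with $L=\fl{n/2}$.

\section{Further results about the range of indices}\label{sec:further}

In this section $b$ and $\gamma$ are as in \eqref{eq:b}. By Theorem \ref{thm:main} and Lemma \ref{lem:cesaro}, $B^s_\om$ is a complete Pick space if and only if
\begin{equation}\label{eq:criterion}
b_m\lesssim\frac{S_n}n\qquad(m\ge n\ge1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:range}]
(a) Let $\delta=2(s'-s)\ge0$. The sequence that belongs to $s'$ is $b_n'=(n+1)^{-\delta}b_n$. If \eqref{eq:criterion} holds for $b$, then for $m\ge n\ge1$
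$$b_m'\lesssim(n+1)^{-\delta}\,\frac{S_n}n\le\frac1n\sum_{j=0}^nb_j' .$$

(b) For $n\ge2$ we have $a_n\ge(1-\frac1n)^n\,\omh(1-\frac1n)\gtrsim n^{-\beta}$. Since $\gamma\ge\beta+1$, it follows that $b_m\lesssim1/m$ for $m\ge1$. As $S_n\ge b_0$, this implies \eqref{eq:criterion}.

(c) By \eqref{eq:criterion} with $n=1$, the sequence $b$ is bounded. Thus $a_n\gtrsim n^{-\gamma}$, and $\gamma>0$ because $a_n\to0$. On the other hand, $a_n\le\omh(t)+a_0t^n$ for all $t$. Let $\eps>0$ and take $n=\lceil(1-t)^{-1-\eps}\rceil$. Then $t^n\le\exp(-(1-t)^{-\eps})$, and so $\omh(t)\gtrsim(1-t)^{(1+\eps)\gamma}$ for $t$ close to $1$. Since $\omh$ is positive and nonincreasing, the same estimate holds on all of $[0,1)$.
\end{proof}

For doubling weights the moments can be eliminated from the criterion.

\begin{corollary}\label{cor:doubling}
Suppose that $\omh(t)\lesssim\omh(\frac{1+t}2)$ for $0\le t<1$. Then $B^s_\om$ is a complete Pick space if and only if
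$$(1-r)\int_0^r\frac{(1-t)^{2s-d-1}}{\omh(t)}\,dt$$
is an almost decreasing function of $r\in[\frac12,1)$.
\end{corollary}

\begin{proof}
We recall the standard estimate $a_n\approx\omh(1-\frac1n)$. The lower bound was noted above. The upper bound follows from $a_n=n\int_0^1t^{n-1}\omh(t)\,dt$, because doubling gives $\omh(t)\lesssim(1+n(1-t))^N\omh(1-\frac1n)$ for some $N$. Consequently $b_{n+1}\approx b_n$, and the integral of $(1-t)^{2s-d-1}/\omh(t)$ over $[1-\frac1n,1-\frac1{n+1}]$ is comparable to $b_n$. For $r$ in this interval and $n\ge2$, the function in the statement is therefore comparable to $S_n/n$.
\end{proof}

For $\om=1$ we have $\omh(t)\approx1-t$, and $B^s_\om$ is a complete Pick space exactly when $s\ge d/2$. So the exponent in Corollary \ref{cor:range}(c) cannot be lowered. The following example shows that part (b) is sharp as well.

\begin{example}\label{ex}
For $i\ge2$ let $N_i=(i!)^2$ and $I_i=[1-2/N_i,\,1-1/N_i]$. Define
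$$\om(z)=1+\sum_{i=2}^\infty i\,\mathbf 1_{I_i}(|z|^2).$$
We claim that $B^s_\om$ is a complete Pick space if and only if $s\ge(d+1)/2$. Since $\omh(t)\ge1-t$, the condition is sufficient by Corollary \ref{cor:range}(b).

For the converse we estimate the moments. In polar coordinates
$$a_n=d\int_0^1t^{n+d-1}\Big(1+\sum_ii\,\mathbf 1_{I_i}(t)\Big)dt,$$
and hence
$$a_n\gtrsim\frac1n+\frac i{N_i}\quad(1\le n\le N_i),\qquad a_n\lesssim\frac1n+\sum_{j\ge2}\frac j{N_j}e^{-n/N_j}\quad(n\ge1).$$
Let $m_i=\lceil3N_i\log i\rceil$. For $j\le i$ we have $m_i/N_j\ge3\log i>1$, and $xe^{-x}$ decreases for $x\ge1$. Therefore
$$m_i\,a_{m_i}\lesssim1+i^2\,\frac{3\log i}{i^3}+m_i\sum_{j>i}\frac j{N_j}\lesssim1 .$$
By Corollary \ref{cor:range}(a) it suffices to consider $\delta=2s-d\in[0,1)$. Then $b_n\approx n^{-\delta}/(na_n)$, so $b_{m_i}\gtrsim(N_i\log i)^{-\delta}$. With $\eps=(1-\delta)/2$ we have
$$b_n\lesssim n^{-\delta}\min\Big(1,\frac{N_i}{in}\Big)\le n^{-\delta}\Big(\frac{N_i}{in}\Big)^{\eps}\qquad(1\le n\le N_i).$$
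Summation gives $S_{N_i}/N_i\lesssim N_i^{-\delta}i^{-\eps}=o(b_{m_i})$. Thus \eqref{eq:criterion} fails, and the claim follows.

The same estimates show that, for every $s\in\R$,
$$\frac{b_{m_i}}{b_{N_i}}\gtrsim i\,(\log i)^{1-\gamma}\to\infty .$$
So $b$ is never almost decreasing. In particular, $\om$ is not weakly normal of any order, and no space $B^s_\om$ has an equivalent unitarily invariant kernel with log-convex coefficients. The complete Pick spaces in this scale are therefore out of reach of Kaluza's lemma. Note also that $B^{d/2}_\om$ is contained in $H^2_d$, and yet Pick's theorem fails in it even up to a constant.
\end{example}

\end{document}
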